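\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\pr}{pr}

\title{The algebraic Fischer--Grauert Theorem by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

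\begin{abstract}
Poczobut proved that, over an algebraically closed field of infinite transcendence degree, a smooth projective family with reduced base and isomorphic fibres is \'etale-locally trivial, provided that the automorphism group scheme of the fibre is reduced. We give a short proof which is the same in every characteristic and uses no deformation theory. Semicontinuity of fibre dimension bounds the dimension of the scheme of isomorphisms from below at every point, and this forces a transversal slice of that scheme to be \'etale over the base. In a separate last section we remove the assumption on the field, and we prove fppf-local triviality without any assumption on the automorphism group scheme.
\end{abstract}
\maketitle

\section{Introduction}
The fibres of a locally trivial family over a connected base are isomorphic to one another. For compact complex manifolds, the converse is a classical theorem of Fischer and Grauert.

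\begin{thm}[\cite{FG}]\label{FG}
A proper holomorphic submersion of complex manifolds whose fibres are all biholomorphic to one compact connected manifold is a holomorphic fibre bundle.
\end{thm}

Schuster \cite[Satz 4.9]{Sch} extended this to flat proper families over reduced complex spaces. In algebraic geometry, Zariski neighborhoods are too large for such a statement, as the elliptic curves $y^2=x^3+t$ with $t\neq 0$ show, so one works with \'etale neighborhoods. We follow the terminology of \cite{Poc}.

\begin{defn}
Let $f\colon\X\to S$ be a flat morphism between schemes of finite type over an algebraically closed field $k$. It is \textbf{fibrewise trivial} with fibre $X$ if $\X_s\simeq X$ for all $s\in S(k)$. Such a morphism is \textbf{isotrivial} if each $s\in S(k)$ has an \'etale neighborhood $V\to S$ with $\X\times_SV\simeq X\times_kV$ over $V$. It is \textbf{fppf-locally trivial} if the same holds with $V\to S$ only flat and locally of finite type.
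\end{defn}

An algebraic form of Theorem \ref{FG} is mentioned in \cite[Section 1]{BBG}, and a generic form for affine morphisms is proved in \cite{KR}. The precise statement below is due to Poczobut.

\begin{thm}[{\cite[Theorem 1.3]{Poc}}]\label{main}
Assume that $k$ is algebraically closed and has infinite transcendence degree over its prime field. Let $S$ be a reduced $k$-scheme of finite type, and let $f\colon\X\to S$ be smooth, projective and fibrewise trivial with fibre $X$. If the group scheme $\Aut^X_k$ is reduced, then $f$ is isotrivial.
\end{thm}

The only earlier proof that we know is the one in \cite{Poc}. It deduces the vanishing of the Kodaira--Spencer map from generic isotriviality, and it reduces to smooth curves by a flatness criterion. It then proves formal triviality, by a \v{C}ech computation in characteristic $0$ and by Frobenius descent and Popescu's theorem in characteristic $p$. It concludes with Grothendieck's existence theorem and Artin approximation. We give a proof that needs none of these steps.\medskip

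Here is the outline. Like \cite{Poc}, we work with the scheme $I\to S$ of pairs $(s,\phi\colon X\xrightarrow{\sim}\X_s)$. Its closed fibres are copies of $\Aut^X_k$, of dimension $g$, say. Its generic fibre is nonempty (Section \ref{sec:generic}), so some component of $I$ has dimension $\dim S+g$. The main point (Section \ref{sec:dim}) is that $I$ has at least this dimension at \emph{every} point. Indeed, the germ of $I$ at $(s,\phi)$ is also the germ at $(s,\id)$ of the scheme of pairs $(t,\psi\colon\X_s\xrightarrow{\sim}\X_t)$. The latter involves no choice of $\phi$ and varies algebraically with $s$, so its dimension cannot drop under specialization. Now cut $I$ by $g$ equations transversally to a fibre. The slice is unramified over $S$, and the dimension bound makes it \'etale (Sections \ref{sec:etale} and \ref{sec:proof}). The family is tautologically trivial over the slice.\medskip

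Poczobut asks whether the assumption on $\Aut^X_k$ can be dropped in the fppf topology \cite[Question 1.4]{Poc}, and leaves open whether the assumption on $k$ is needed \cite[Remark 3.3]{Poc}. We settle both points in Section \ref{sec:more}, which the proof of Theorem \ref{main} does not use.

\begin{thm}\label{more}
Let $S$ be a reduced scheme of finite type over any algebraically closed field $k$, and let $f\colon\X\to S$ be flat, projective and fibrewise trivial with fibre $X$. Then $f$ is fppf-locally trivial. If $\Aut^X_k$ is reduced, then $f$ is isotrivial.
\end{thm}

\section{Preliminaries}

\subsection{Notation}
The field $k$ is algebraically closed, and a \emph{variety} is an integral $k$-scheme of finite type. Subscripts denote base change. For a scheme $Y$ locally of finite type over a field, $\dim_yY$ is the largest dimension of an irreducible component through $y$. It equals $\dim\OO_{Y,y}$ when $y$ is closed.

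From now on, $f\colon\X\to S$ is flat, projective and fibrewise trivial with fibre $X$, and $S$ is nonempty and of finite type over $k$. These conditions survive base change to any variety $T\to S$.

\subsection{$\Isom$ and $\Aut$ schemes}\label{isom}
Let $\Y,\Y'$ be flat and projective over a noetherian scheme $B$. By \cite[4.c]{Gro}, the functor sending a $B$-scheme $T$ to the set of $T$-isomorphisms $\Y_T\to\Y'_T$ is represented by a scheme $\Isom_B^{\Y,\Y'}$. Taking graphs identifies it with an open subscheme of the Hilbert scheme of $\Y\times_B\Y'$ over $B$. It is locally of finite type over $B$, and its formation commutes with base change. We put
\[
G=\Aut^X_k=\Isom_k^{X,X},\qquad g=\dim G,\qquad p\colon I=\Isom_S^{X\times S,\X}\longrightarrow S.
\]
By translation, the local rings of $G$ at its closed points are all isomorphic. Hence $G$ has pure dimension $g<\infty$, and it is regular if it is reduced. For a field $K$, a point of $I(K)$ identifies the fibre of $p$ over its image in $S(K)$ with $G_K$. In particular, $I_s\simeq G$ for all $s\in S(k)$.

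\subsection{Two standard facts}\label{facts}
Let $u\colon Z\to Y$ be a morphism of schemes locally of finite type over $k$. Recall that $u$ is \emph{unramified} at $z\in Z(k)$ if the local ring of the fibre $Z_{u(z)}$ at $z$ is $k$.
\begin{enumerate}
\item[(A)] \emph{Semicontinuity of fibre dimension.} For each $n$, the set $\{z\in Z:\dim_zZ_{u(z)}\geq n\}$ is closed in $Z$ \cite[13.1.3]{EGA}.
\item[(B)] \emph{Local structure of unramified morphisms.} If $u$ is unramified at $z$, then some open neighborhood of $z$ is $Y$-isomorphic to a closed subscheme of an affine scheme \'etale over $Y$ \cite[18.4.7]{EGA}.
\end{enumerate}

\section{The generic fibre}\label{sec:generic}
The assumption on $k$ enters only through the next lemma. Its proof is Weil's classical device of realizing generic points as $k$-points, which is used for a similar purpose in \cite{KR}.

\begin{lemma}\label{generic}
If $k$ has infinite transcendence degree over its prime field, then $p\colon I\to S$ is surjective.
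\end{lemma}
\begin{proof}
We may assume that $S$ is affine and $\X\subset\mathbb P^N_S$. Choose finitely many equations for $S$, $\X$ and $X$, and let $\ell\subset k$ be the field generated by their coefficients. The same equations define models $S_0$, $\X_0$ and $X_0$ over $\ell$, and $\X_0\to S_0$ is flat because $S\to S_0$ is faithfully flat. So $p$ is a base change of $p_0\colon\Isom_{S_0}^{X_0\times_\ell S_0,\X_0}\to S_0$, and it suffices to show that $p_0$ is surjective.

Let $z$ be any point of $S_0$. Its residue field is finitely generated over $\ell$, so it has an $\ell$-embedding into $k$. This embedding defines a point $s\in S(k)$ above $z$. Since $s$ lies in the image of $p$, the point $z$ lies in the image of $p_0$.
\end{proof}

\section{A global bound on the dimension of the $\Isom$ scheme}\label{sec:dim}
The following proposition carries us from general fibres to all fibres. It is modelled on the semicontinuity of the dimension of stabilizers for a group action. The device of measuring the fibres of a groupoid along its identity section is familiar from the definition of the dimension of an algebraic stack \cite[Tag 0AFL]{Stacks}.

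\begin{prop}\label{dim}
Suppose that $S$ is a variety with generic point $\eta$, and that $I_\eta\neq\emptyset$. Then
\[
\dim_xI\geq\dim S+g\qquad\text{for every }x\in I(k).
\]
\end{prop}
\begin{proof}
Consider the scheme
\[
J=\Isom_{S\times S}^{\pr_1^*\X,\,\pr_2^*\X}
\]
of triples $(s,t,\psi\colon\X_s\xrightarrow{\sim}\X_t)$. Write $J_s$ for the fibres of the projection $J\to S$, $(s,t,\psi)\mapsto s$. This projection has the section $e(s)=(s,s,\id)$. By \ref{facts}(A), the set
\[
F=\{s\in S:\dim_{e(s)}J_s\geq\dim S+g\}
\]
is closed in $S$. Given $x=(s,\phi)\in I(k)$, composition with $\phi\colon X\xrightarrow{\sim}\X_s$ is an isomorphism
\begin{equation}\label{translate}
J_s=\Isom_S^{\X_s\times S,\X}\xrightarrow{\ \sim\ }I,\qquad(s,t,\psi)\longmapsto(t,\psi\circ\phi),
\end{equation}
which takes $e(s)$ to $x$. Thus the desired inequality holds at $x$ if and only if $p(x)\in F$. It remains to show that $F$ is dense.

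Being nonempty, $I_\eta$ becomes isomorphic to $G$ after a field extension, so it has dimension $g$. Let $W\subset I$ be the closure of a $g$-dimensional irreducible component of $I_\eta$, with its reduced structure. The function field of $W$ has transcendence degree $g$ over $k(S)$, so $\dim W=\dim S+g$. Hence the inequality holds at all $x\in W(k)$, that is, $p(W(k))\subset F$. Since $W(k)$ is dense in $W$ and $W$ dominates $S$, the set $F$ is dense.
\end{proof}

\section{A dimension criterion of \'etaleness}\label{sec:etale}
A dominant unramified morphism from a variety to a normal variety is \'etale; see \cite[18.10]{EGA}. We need the following variant of this classical fact, which allows any reduced base.

\begin{lemma}\label{etale}
Suppose that $S$ is reduced. Let $Z\to S$ be locally of finite type and unramified at $z\in Z(k)$. Assume that $\dim_wZ_T\geq\dim T$ for every variety $T\to S$ and every $w\in Z_T(k)$. Then some open neighborhood of $z$ is \'etale over $S$.
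\end{lemma}
\begin{proof}
The assumptions pass to open neighborhoods of $z$. By \ref{facts}(B), we may therefore assume that $Z$ is a closed subscheme of an affine scheme $V$ \'etale over $S$. Since $S$ is reduced, so is $V$.

Let $T$ be an irreducible component of $V$ through $z$, with its reduced structure. The diagonal $V\to V\times_SV$ is an open immersion, hence so is its base change
\[
Z\cap T=Z\times_VT\longrightarrow Z\times_ST=Z_T.
\]
Therefore $\dim_z(Z\cap T)\geq\dim T$, which forces $T\subset Z$. So $Z$ contains every component of $V$ through $z$, and thus contains an open neighborhood of $z$ in $V$ as a set. As $V$ is reduced, $Z$ and $V$ agree as schemes on that neighborhood.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
We slice $I$ as in the usual construction of \'etale-local sections of a smooth morphism \cite[17.16.3]{EGA}, with the dimension bound in place of flatness.

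\begin{proof}[Proof of Theorem \ref{main}]
Fix $s\in S(k)$ and choose $x\in I(k)$ above it. Since $I_s\simeq G$ is regular of dimension $g$, there are functions $h_1,\dots,h_g$ on an affine open neighborhood $U\subset I$ of $x$ whose images generate the maximal ideal of $\OO_{I_s,x}$. Let $Z\subset U$ be their zero scheme. Then $\OO_{Z_s,x}=k$, so $Z\to S$ is unramified at $x$.

Let $T\to S$ be a morphism from a variety, and let $w\in Z_T(k)$. Lemma \ref{generic} and Proposition \ref{dim}, applied to the family $\X_T\to T$, give $\dim_wI_T\geq\dim T+g$. Near $w$, the scheme $Z_T$ is cut out of $I_T$ by $g$ equations. Krull's principal ideal theorem now gives
\[
\dim_wZ_T\geq\dim_wI_T-g\geq\dim T.
\]
By Lemma \ref{etale}, some open neighborhood $V\subset Z$ of $x$ is \'etale over $S$. The inclusion $V\to I$ is, by the definition of $I$, an isomorphism $X\times V\simeq\X_V$ over $V$.
\end{proof}

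\section{Arbitrary fields and non-reduced automorphism groups}\label{sec:more}
We turn to Theorem \ref{more}. The argument above never used smoothness of $f$. To treat fields such as $\overline{\mathbb Q}$ and $\overline{\F}_p$, we replace Lemma \ref{generic} by a comparison of each fibre with a Galois conjugate. We use the standard fact that isomorphisms which preserve the class of a polarization form a bounded family; compare the constructibility criterion in \cite[Theorem 4.12]{Ser}. We also use the theorem of the base: for a projective $k$-scheme $X$, the group $\NS(X)$ of line bundles modulo algebraic equivalence is finitely generated \cite[XIII, 5.1]{SGA6}.

\begin{prop}\label{anyfield}
Let $k$ be any algebraically closed field. If $S$ is a variety with generic point $\eta$, then $I_\eta\neq\emptyset$.
\end{prop}
\begin{proof}
We may assume that $S$ is affine. Choose a finite surjection $\pi\colon S\to\A^d$ and a relatively very ample line bundle $L$ on $\X$. By flatness, $P(n)=\chi(\X_s,L_s^{\otimes n})$ does not depend on $s$. Choose also finitely many line bundles generating $\NS(X)$. Fix models of these bundles and of $X,S,f,\pi,L$ over a finitely generated subfield $\ell\subset k$.

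There is an $\ell$-automorphism $\sigma\neq\id$ of $k$ whose fixed field $k^\sigma$ is infinite. Indeed, put $\ell'=\ell$ if $\ell$ is infinite, and $\ell'=\bigcup_m\F_{q^{2^m}}$ if $\ell=\F_q$. Then $\ell'$ is infinite and not separably closed, and we extend to $k$ a nontrivial $\ell'$-automorphism of its algebraic closure. Through the chosen models, $\sigma$ acts on $S(k)$ and on $\NS(X)$. The action on $\NS(X)$ is trivial, since it fixes the generators.\medskip

\textbf{Step 1:} \emph{The set $\Gamma=\{(s,\sigma s):s\in S(k)\}$ is dense in $S\times S$.}
Pick $\alpha\in k$ with $\sigma\alpha\neq\alpha$. The image of $\Gamma$ under $\pi\times\pi$ is $\{(c,\sigma c):c\in k^d\}$, which contains the points
\[
(a+\alpha b,\ a+\sigma(\alpha)b),\qquad a,b\in(k^\sigma)^d.
\]
These points form the image of the dense set $(k^\sigma)^{2d}$ under a linear automorphism of $\A^{2d}$. Hence the closure of $\Gamma$ has dimension $2d$, and so it is the whole variety $S\times S$.\medskip

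\textbf{Step 2:} \emph{The set $\Gamma$ lifts to a part of $J$ of finite type.}
Here $J$ is as in the proof of Proposition \ref{dim}. Let $J'\subset J$ be the locus of isomorphisms whose graph has Hilbert polynomial $P(2n)$ with respect to $L\boxtimes L$. It is of finite type, being open in a Hilbert scheme with fixed polynomial.

Let $s\in S(k)$, choose $\phi\colon X\xrightarrow{\sim}\X_s$, and put $M=\phi^*L_s$. Conjugating by $\sigma$ gives a $k$-isomorphism $\phi^\sigma\colon X\xrightarrow{\sim}\X_{\sigma s}$ with $(\phi^\sigma)^*L_{\sigma s}\simeq M^\sigma$. The bundle $M^\sigma$ is algebraically equivalent to $M$, and algebraic equivalence preserves Euler characteristics. So the graph of $\phi^\sigma\circ\phi^{-1}$ has Hilbert polynomial
\[
\chi\bigl(X,(M\otimes M^\sigma)^{\otimes n}\bigr)=\chi(X,M^{\otimes2n})=P(2n).
\]
Thus $(s,\sigma s,\phi^\sigma\circ\phi^{-1})\in J'(k)$.\medskip

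The image of $J'$ in $S\times S$ is constructible by Chevalley's theorem and dense by the two steps. It therefore contains a nonempty open set. Choose $s\in S(k)$ such that $\{s\}\times S$ meets this open set. Then the second projection $J_s\to S$ has $\eta$ in its image, and so does $p$ by \eqref{translate}.
\end{proof}

When $G$ is not reduced, we replace the slice of $I$ by the quotient $I/G$. We use Artin's theorem on quotients \cite[Tag 06PH]{Stacks}: if a flat group scheme locally of finite presentation acts freely on a scheme, then the fppf quotient is an algebraic space and the quotient map is an fppf torsor.

\begin{proof}[Proof of Theorem \ref{more}]
If $G$ is reduced, the proof in Section \ref{sec:proof} applies with Proposition \ref{anyfield} in place of Lemma \ref{generic}, and shows that $f$ is isotrivial.

In general, $G$ acts freely on $I$ by precomposition. Let $Q=I/G$. The map $Q\to S$ is locally of finite type, because $I\to S$ is and $I\to Q$ is an fppf cover. It is a monomorphism, because any two isomorphisms $X\times T\to\X_T$ over an $S$-scheme $T$ differ by an element of $G(T)$. Hence it is unramified, separated and locally quasi-finite. An algebraic space which is separated and locally quasi-finite over a scheme is a scheme \cite[Tag 03XX]{Stacks}, so $Q$ is a scheme.

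Let $T\to S$ be a morphism from a variety, let $w\in Q_T(k)$, and choose $x\in I_T(k)$ above $w$. The fibre of $I_T\to Q_T$ over $w$ is a copy of $G$. Propositions \ref{anyfield} and \ref{dim} therefore give
\[
\dim_wQ_T\geq\dim_xI_T-g\geq\dim T.
\]
By Lemma \ref{etale}, applied at every point of $Q(k)$, the map $Q\to S$ is \'etale. So $p\colon I\to Q\to S$ is flat and locally of finite type. Its image contains $S(k)$, and the universal isomorphism trivializes $\X_I$. Thus $f$ is fppf-locally trivial.
\end{proof}

\end{document}
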